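\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Par{\operatorname{Par}}
\newcommand\mult{\operatorname{mult}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\im{\operatorname{im}}
\newcommand\rk{\operatorname{rk}}
\newcommand\wt{\operatorname{wt}}
\newcommand\len{\operatorname{len}}
\newcommand\dv{\operatorname{\mathbf{dim}}}
\newcommand\nlss{\operatorname{NL-sat}}
\newcommand\spss{\mathfrak{sp}\operatorname{-sat}}
\newcommand\oo{\mathfrak{o}}
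\newcommand\cc{\mathfrak{c}}
\newcommand\T{\mathcal{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\wh{\widehat}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{Newell-Littlewood numbers and Hall polynomials of quadratic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
By theorems of Hall, Green and Klein, extensions of finite abelian $p$-groups are governed by Littlewood-Richardson coefficients. We show that extensions of lattices over a quadratic order of conductor exponent $n$ are governed in the same way by the tensor product multiplicities of $\Sp(2n,\CC)$, hence by Newell-Littlewood numbers in the stable range. We obtain:
\begin{itemize}
\item Hall polynomials whose top coefficients are these multiplicities;
\item for inert orders, a nonvanishing criterion that recovers the symplectic tensor semigroup exactly, although that semigroup is not saturated;
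\item an invariant factor interpretation of the extended Horn inequalities; and
\item an identification of the Hall algebra with a ring of Koornwinder polynomials.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n$ be a positive integer and let $\Par_n\subset\ZZ^n$ be the set of partitions with at most $n$ nonzero parts. These index the irreducible representations $V(\lambda)$ of $\Sp(2n,\CC)$. Write $\mult^n_{\lambda,\mu,\nu}$ for the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$. In the stable range this is a \emph{Newell-Littlewood number} \cite{Koike,GOY}:
\begin{equation}\label{eq:stable}
\mult^n_{\lambda,\mu,\nu}=N_{\lambda,\mu,\nu}:=\sum_{\alpha,\beta,\gamma}c_{\alpha,\beta}^{\lambda}c_{\beta,\gamma}^{\mu}c_{\gamma,\alpha}^{\nu}
\qquad\text{if }\ell(\lambda)+\ell(\mu)\leq n.
\end{equation}

The Littlewood-Richardson coefficients $c_{\lambda,\mu}^\nu$ control tensor products, eigenvalues of sums of Hermitian matrices, and invariant factors; see W.~Fulton's survey \cite{Fulton}. The last of these is the theory of P.~Hall, J.~A.~Green and T.~Klein \cite{Klein}, \cite[Chapters~II and~III]{Macdonald}. An abelian $p$-group of type $\nu$ has a subgroup of type $\lambda$ with quotient of type $\mu$ exactly when $c_{\lambda,\mu}^\nu\neq0$. Such subgroups are counted by a polynomial in $p$ with top coefficient $c_{\lambda,\mu}^\nu$. Suitably normalized, these polynomials are the structure constants of the Hall-Littlewood functions.

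S.~Gao, G.~Orelowitz, N.~Ressayre and A.~Yong \cite{GORY} found the eigenvalue problem and the Horn inequalities that belong to $N_{\lambda,\mu,\nu}$. Here we give a Hall-Green-Klein theory for these numbers, and for $\mult^n_{\lambda,\mu,\nu}$ in every rank.

Let $\oo$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and finite residue field $\kappa$ of order $q$. Let $E$ be a quadratic field extension of $K$, or $K\times K$, and let $\widetilde R$ be its maximal order. Put $\chi=-1$, $0$ or $1$ according as $\widetilde R/\pi\widetilde R$ is a field (\emph{inert}), nonreduced (\emph{ramified}), or $\kappa\times\kappa$ (\emph{split}). Consider the orders
\[
R=\oo+\pi^n\widetilde R,\qquad M_i=\oo+\pi^{n-i}\widetilde R\quad(0\leq i\leq n).
\]
Every nonmaximal order of $E$ arises as such an $R$. A \emph{lattice} is an $R$-module $X$, free of finite rank over $\oo$, with $X\otimes_\oo K$ free over $E$. By H.~Bass \cite{Bass}, $X$ is the direct sum of a free module and
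\[
M_\lambda=\bigoplus_{i=1}^nM_i^{\oplus(\lambda_i-\lambda_{i+1})}\qquad(\lambda_{n+1}=0)
\]
for a unique $\lambda\in\Par_n$. Call $\lambda$ the \emph{type} of $X$.

For instance, let $p$ be an odd prime, $u\in\ZZ_p^\times$ a nonsquare, and $R=\ZZ_p[p^n\sqrt u]$. A lattice is then a square matrix $A$ over $\ZZ_p$ with $A^2=up^{2n}$, up to conjugacy. The column lengths of its type are the valuations of the smaller half of the invariant factors of $A$. Short exact sequences correspond to block triangular $A$.

With $\|\cdot\|$ the standard norm on $\RR^n$, set
\[
d(\lambda,\mu,\nu)=\tfrac12\bigl(\|\lambda+\mu\|^2-\|\nu\|^2\bigr).
\]
Our first result is the analogue of Hall's theorem.

\begin{theorem}\label{th:hall}
Let $\lambda,\mu,\nu\in\Par_n$. There is a polynomial $g_{\lambda,\mu}^\nu\in\ZZ[T]$, depending on $R$ only through $n$ and $\chi$, such that exactly $g_{\lambda,\mu}^\nu(q)$ classes in $\Ext^1_R(M_\mu,M_\lambda)$ have middle term of type $\nu$. It has no term of degree greater than $d=d(\lambda,\mu,\nu)$, and its coefficient of $T^{d}$ is $\mult^n_{\lambda,\mu,\nu}$.
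\end{theorem}

In the inert case, the top coefficient decides whether there is any extension at all. This is the analogue of the Green-Klein theorem.

\begin{theorem}\label{th:klein}
Let $\chi=-1$. Then $g_{\lambda,\mu}^\nu\neq0$ if and only if $\mult^n_{\lambda,\mu,\nu}\neq0$.

Thus, if there is an exact sequence $0\to X\to Y\to Z\to0$ of lattices of types $\lambda,\nu,\mu$, then $V(\nu)\subseteq V(\lambda)\otimes V(\mu)$. The converse holds once $q$ exceeds a bound depending only on $n,\lambda,\mu,\nu$.
\end{theorem}

A different generalization of the classical theory uses spherical Hecke rings; it was developed by M.~Kapovich, B.~Leeb and J.~Millson \cite{KLM}. There too, tensor product multiplicities appear as top coefficients. However, they show that the Hecke structure constant can be nonzero when the multiplicity is zero, already for $\Sp(4,\CC)$. Theorem~\ref{th:klein} has no such exceptions.

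For $\chi\neq-1$ the conclusion of Theorem~\ref{th:klein} is false (Example~\ref{ex:table}). It survives in the stable range, and at the level of cones. Let $\nlss(n)$ be the rational cone generated by the triples in $(\Par_n)^3$ with $N_{\lambda,\mu,\nu}\neq0$. By \cite[Theorem~1.5]{GORY}, it is cut out by the \emph{extended Horn inequalities}; a minimal list of inequalities is \cite[Theorem~1.2]{GORY}.

\begin{theorem}\label{th:horn}
Let $\chi$ be arbitrary and $\lambda,\mu,\nu\in\Par_n$.
\begin{enumerate}
\item If $g_{\lambda,\mu}^\nu\neq0$, then $(\lambda,\mu,\nu)\in\nlss(n)$.
\item $(\lambda,\mu,\nu)\in\nlss(n)$ if and only if $g_{2\lambda,2\mu}^{2\nu}\neq0$.
\item If $\ell(\lambda)+\ell(\mu)\leq n$, then $g_{\lambda,\mu}^\nu\neq0$ if and only if $N_{\lambda,\mu,\nu}\neq0$.
\end{enumerate}
\end{theorem}

Part (3) uses J.~Min's proof \cite{Min} of the Newell-Littlewood saturation conjecture.

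These results rest on an explicit description of the Hall algebra. Put $v=q^{-1/2}$ and $\tau=v^2$. Let $P_\lambda(x_1,\dots,x_n)$ be the monic Koornwinder polynomial with base $\tau$, with $t=0$, and with Askey-Wilson parameters $(-v,-\chi v,0,0)$. The definition is recalled in Section~\ref{sec:koornwinder}.

\begin{theorem}\label{th:koornwinder}
For all $\lambda,\mu\in\Par_n$,
\[
P_\lambda P_\mu=\sum_{\nu\in\Par_n}q^{-d(\lambda,\mu,\nu)}\,g_{\lambda,\mu}^\nu(q)\,P_\nu .
\]
In particular, these structure constants are nonnegative for every prime power $q$.
\end{theorem}

To prove this, we attach to each lattice a Laurent polynomial that counts submodules. We show that these polynomials multiply by counting extensions, and we recognize them by a difference equation. Several ideas come from elsewhere. The product formula (Proposition~\ref{prop:product}) is modeled on H.~Nakajima's tensor product varieties \cite{Nakajima} and on the multiplication formula of P.~Caldero-B.~Keller \cite{CK}; compare also D.~Hernandez-B.~Leclerc \cite{HL}. Recognizing a generating function through the difference Toda equation is familiar from, \emph{e.g.}, A.~Braverman-M.~Finkelberg \cite{BF}. The proof of Theorem~\ref{th:klein} adapts Harder-Narasimhan arguments for preprojective algebras \cite{BKT}. That a nonclosed field can produce a non-simply-laced root system in such a setting was shown by V.~Nandakumar-P.~Tingley \cite{NT}.

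Two earlier works treat nearby categories. M.~Lu-S.~Ruan-W.~Wang \cite{LRW} relate a Hall algebra of $1$-periodic complexes of finite modules to new symmetric functions; heuristically, that is the case $n=\infty$. Y.~Huang-R.~Jiang \cite{HJ} count submodules of free modules over the curves $y^2=x^m$, using the classical Hall polynomials.

We leave two points open: the converse in Theorem~\ref{th:klein} for small $q$, and the exact vanishing locus of $g_{\lambda,\mu}^\nu$ outside the stable range when $\chi\neq-1$.

\section{Generalities on lattices}\label{sec:generalities}

\subsection{Weights}
Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$ and $\scal{\cdot,\cdot}$ the standard inner product. Set
\[
\omega_i=e_1+\cdots+e_i,\qquad \alpha_i=e_i-e_{i+1}\ \ (i<n),\qquad\alpha_n=e_n.
\]
Then $\scal{\omega_i,\alpha_j}=\delta_{ij}$ and $\scal{\omega_i,\omega_j}=\min(i,j)$. Note that $\alpha_n$ is half of a simple root of $\Sp(2n,\CC)$. Put $Q_+=\sum_i\ZZ_{\geq0}\alpha_i$, and write $\mu\leq\lambda$ if $\lambda-\mu\in Q_+$. Finally, $m_i(\lambda)=\scal{\lambda,\alpha_i}$ is the number of copies of $M_i$ in $M_\lambda$.

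\subsection{The stable category}
Choose a nonzerodivisor $s$ with $\widetilde R=\oo\oplus s\oo$. Then $M_i=\oo\oplus\pi^{n-i}s\oo$. The ring $R=\oo[\pi^ns]$ is local and Gorenstein of dimension one.

Let $\T$ be the category of lattices modulo the maps that factor through a free module. We use the following standard facts \cite{Auslander,Buchweitz}. The category $\T$ is triangulated, and $X[-1]$ is the syzygy of $X$. One has $\Ext_R^1(Z,X)=\T(Z,X[1])$, and a class $\varepsilon$ with middle term $Y$ gives a triangle $X\to Y\to Z\xrightarrow{\varepsilon}X[1]$. With $D=\Hom_\oo(-,K/\oo)$, Auslander duality in dimension one is a natural isomorphism
\begin{equation}\label{eq:duality}
\T(X,Y)\cong D\,\T(Y,X).
\end{equation}
We write $[X]$ for the type of $X$, and $\len$ for length over $\oo$.

\begin{lemma}\label{lem:hom}
For $0\leq i,j\leq n$,
\[
\T(M_i,M_j)=
\begin{cases}
M_j/\pi^iM_j&\text{if }i\leq j,\\
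\pi^{i-j}M_i/\pi^iM_i&\text{if }i\geq j,
\end{cases}
\]
and composition is multiplication in $E$. Hence $\len\T(X,Y)=2\scal{[X],[Y]}$. Moreover, $X[1]\cong X$ in $\T$ for every $X$.
\end{lemma}

\begin{proof}
We have $\Hom_R(M_i,M_j)=\{c\in E:cM_i\subseteq M_j\}$. If $i\leq j$, this is the ring $M_j$. If $i\geq j$, an element $a+bs\in M_j$ belongs to it exactly when $a\in\pi^{i-j}\oo$, so it equals $\pi^{i-j}M_i$. The maps that factor through a free module form
\[
\Hom_R(M_0,M_j)\cdot\Hom_R(M_i,M_0)=M_j\cdot\pi^iM_i=\pi^iM_{\max(i,j)}.
\]
This gives the formula, and the length is $2\min(i,j)$.

For $i\geq1$, the module $M_i$ has two generators. Its syzygy is therefore a lattice of rank one, say $M_j$. The shift is an equivalence, so comparing the lengths of endomorphism rings gives $j=i$.
\end{proof}

\subsection{Modules and dimension vectors}
Let $M=M_1\oplus\cdots\oplus M_n$ and $\Lambda=\T(M,M)$, a finite ring. From now on, \emph{module} means finite right $\Lambda$-module. For a lattice $X$, put $\wh X=\T(M,X)$. The functor $X\mapsto\wh X$ is fully faithful, takes projective values, and turns triangles into long exact sequences. We use the same letter for a morphism of $\T$ and the induced map of modules. Kernels and images always refer to the latter.

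For a module $A$, put $A(X)=\Hom_\Lambda(\wh X,A)$. There is a natural isomorphism
\begin{equation}\label{eq:injective}
\Hom_\Lambda(A,\wh X)\cong DA(X),
\end{equation}
since both sides are left exact in $A$ and they agree for $A=\wh Y$ by \eqref{eq:duality}. So $\wh X$ is also injective, and every module is both a quotient and a submodule of a module of this form.

The \emph{dimension vector} of $A$ is $\dv A=\sum_i\len A(M_i)\,\alpha_i\in Q_+$. By \eqref{eq:injective} and Lemma~\ref{lem:hom},
\begin{equation}\label{eq:lengths}
\len A(X)=\len\Hom_\Lambda(A,\wh X)=\scal{[X],\dv A},\qquad\dv\wh X=2[X].
\end{equation}
For a morphism $f$ of $\T$, put $\rk f=\dv(\im f)$. Since $M_i[1]\cong M_i$, we have $\rk f[1]=\rk f$.

\begin{lemma}\label{lem:cone}
If $X\xrightarrow{f}Y\to Z\to X[1]$ is a triangle, then $[Z]=[X]+[Y]-\rk f$.
\end{lemma}

\begin{proof}
The long exact sequence gives $\dv\wh Z=(\dv\wh Y-\rk f)+(\dv\wh{X[1]}-\rk f[1])$. Now use \eqref{eq:lengths} and divide by $2$.
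\end{proof}

Let $G_{\lambda,\mu}^\nu$ be the number of extension classes described in Theorem~\ref{th:hall}. By Lemmas~\ref{lem:hom} and~\ref{lem:cone},
\begin{equation}\label{eq:G}
G_{\lambda,\mu}^\nu=\#\{f\in\T(M_\mu,M_\lambda):\rk f=\lambda+\mu-\nu\}.
\end{equation}

\section{The character of a lattice}\label{sec:character}

For a submodule $A\subseteq\wh X$, put $\wt A=[X]-\dv A$. Define the Laurent polynomial
\begin{equation}\label{eq:F}
F_\lambda=\sum_{A\subseteq\wh{M_\lambda}}v^{\|\lambda\|^2-\|\wt A\|^2}\,x^{\wt A}.
\end{equation}
Thus $F_\emptyset=1$. We will show that $F_\lambda=P_\lambda$.

\subsection{The product formula}

\begin{proposition}\label{prop:product}
$F_\lambda F_\mu=\sum_\nu q^{-d(\lambda,\mu,\nu)}G_{\lambda,\mu}^\nu F_\nu$.
\end{proposition}

\begin{proof}
Let $X=M_\lambda$ and $Z=M_\mu$. For each $\varepsilon\in\T(Z,X[1])$, fix a triangle
\[
X\xrightarrow{\ \iota\ }Y\xrightarrow{\ \rho\ }Z\xrightarrow{\ \varepsilon\ }X[1].
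\]
The right side of the proposition is the sum of $v^{\|\lambda+\mu\|^2-\|\wt C\|^2}x^{\wt C}$ over all pairs $(\varepsilon,C)$ with $C\subseteq\wh Y$. To such a pair, attach the submodules $A=\iota^{-1}(C)\subseteq\wh X$ and $B=\rho(C)\subseteq\wh Z$. Put $\beta=\dv A$ and $\gamma=\dv B$. As $\ker\iota=\im\varepsilon[-1]$, we have $\dv C=\beta+\gamma-\rk\varepsilon$. Lemma~\ref{lem:cone} then gives $\wt C=\wt A+\wt B$.

It is therefore enough to show that each $(A,B)$ comes from exactly $q^k$ pairs, where
\begin{equation}\label{eq:k}
k=\scal{\lambda,\mu}-\scal{\wt A,\wt B}=\scal{\lambda,\gamma}+\scal{\mu-\gamma,\beta}.
\end{equation}
Fix $(A,B)$. Choose $u:V\to Z$ with image $B$, and a triangle
\[
V'\xrightarrow{\ h\ }V\xrightarrow{\ u\ }Z\xrightarrow{\ \delta\ }V'[1].
\]
Then $B$ is the cokernel of $h$. Regard $A(V')$ as the set of $w\in\T(V',X)$ with $\im w\subseteq A$, and put
\[
\mathcal E=\{w[1]\circ\delta:w\in A(V')\}.
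\]

\emph{Step 1: $\varepsilon$ occurs in a pair over $(A,B)$ if and only if $\varepsilon\in\mathcal E$.}
Suppose $(\varepsilon,C)$ is such a pair. Since $\wh V$ is projective, there is $u':V\to Y$ with $\rho u'=u$ and $\im u'\subseteq C$. Complete $(u',\mathrm{id}_Z)$ to a morphism of triangles. This gives $w:V'\to X$ with $\iota w=u'h$ and $w[1]\delta=\varepsilon$. Then $\im w\subseteq\iota^{-1}(C)=A$, so $\varepsilon\in\mathcal E$.

Conversely, let $\varepsilon=w[1]\delta$ with $\im w\subseteq A$. Then $\ker\iota=\im\varepsilon[-1]\subseteq A$. Completing $(w,\mathrm{id}_Z)$ to a morphism of triangles gives $u'$ with $\rho u'=u$ and $u'h=\iota w$. Put $C=\im u'+\iota(A)$. Then $\rho(C)=B$, and
\[
C\cap\ker\rho=u'(\im h)+\iota(A)=\iota(A).
\]
Hence $\iota^{-1}(C)=A$.

\emph{Step 2: each $\varepsilon\in\mathcal E$ occurs in $\#\Hom_\Lambda(B,\wh X/A)$ pairs.}
The sequence
\[
0\to\wh X/A\to\wh Y/\iota(A)\to\wh Z
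\]
is exact. The admissible $C$ correspond to the lifts of the inclusion $B\to\wh Z$ to $\wh Y/\iota(A)$. One lift exists by Step~1, so the lifts form a torsor under $\Hom_\Lambda(B,\wh X/A)$.

\emph{Step 3: the count.}
Let $\mathcal K=\{\varphi\in\T(V,X):\varphi h\in A(V')\}$. Since $\wh V$ is projective and $B$ is the cokernel of $h$,
\[
\Hom_\Lambda(B,\wh X/A)\cong\mathcal K/A(V).
\]
Consider the map $\mathcal K\to A(V')$, $\varphi\mapsto\varphi h$. Its kernel is $\Hom_\Lambda(B,\wh X)$, of length $\scal{\lambda,\gamma}$. Its image consists of the $w\in A(V')$ with $w[1]\delta=0$, and has length $\len A(V')-\len\mathcal E$. By \eqref{eq:lengths},
\[
\len\mathcal E+\len\Hom_\Lambda(B,\wh X/A)=\scal{\lambda,\gamma}+\scal{[V']-[V],\beta}.
\]
Lemma~\ref{lem:cone}, applied to $u$, gives $[V']-[V]=\mu-\gamma$. This proves \eqref{eq:k}.
\end{proof}

\subsection{Dependence on the type}

\begin{definition}
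A family $(H_\lambda)_{\lambda\in\Par_n}$ of Laurent polynomials is \emph{regular} if there are polynomials $\psi_\beta\in\RR[y_1,\dots,y_n]$ for $\beta\in Q_+$, with $\psi_0=1$, such that
\[
H_\lambda=\sum_{\beta\in Q_+}\psi_\beta\bigl(\tau^{m_1(\lambda)},\dots,\tau^{m_n(\lambda)}\bigr)\,x^{\lambda-\beta}\qquad\text{for all }\lambda.
\]
\end{definition}

\begin{lemma}\label{lem:Fregular}
The family $(F_\lambda)$ is regular.
\end{lemma}

\begin{proof}
The coefficient of $x^{\lambda-\beta}$ in $F_\lambda$ is
\[
v^{-\|\beta\|^2}\sum_A\frac{1}{\#\Aut A}\cdot\frac{\#\{\text{injections }A\to\wh{M_\lambda}\}}{q^{\scal{\lambda,\beta}}},
\]
summed over the finitely many isomorphism classes of modules with $\dv A=\beta$. By \eqref{eq:lengths}, the last fraction is the proportion of maps that are injective. A map is injective exactly when its restriction to the socle of $A$ is. As $\wh{M_\lambda}$ is injective, restriction to the socle is a surjective group homomorphism. So the proportion can be computed on the socle.

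The indecomposable summands of $M$ are pairwise nonisomorphic. Hence a simple module $S$ is one-dimensional over the field $\kappa_S=\End S$, and $S(M_i)\neq0$ for a unique $i=i(S)$. By \eqref{eq:injective}, $S$ occurs $m_{i(S)}(\lambda)$ times in the socle of $\wh{M_\lambda}$. If it occurs $r_S$ times in the socle of $A$, the proportion is
\[
\prod_S\prod_{k=0}^{r_S-1}\Bigl(1-(\#\kappa_S)^{k-m_{i(S)}(\lambda)}\Bigr).
\]
Each $\#\kappa_S$ is a power of $q$, so this is a polynomial in the $\tau^{m_i(\lambda)}$.
\end{proof}

\section{The case of a single box}\label{sec:box}

Put $\sigma=\sum_j(x_j+x_j^{-1})$. Given $\lambda$, abbreviate $y_j=\tau^{m_j(\lambda)}$ and set $y_0=0$. Consider the recurrence
\begin{multline}\label{eq:toda}
\sigma H_\lambda=\sum_{j=1}^n(1-y_{j-1})H_{\lambda+e_j}+\sum_{j=1}^{n-1}(1-y_j)H_{\lambda-e_j}\\
+(1-y_n)(1-\chi y_n)H_{\lambda-e_n}-(1+\chi)\,v\,y_nH_\lambda .
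\end{multline}
A term whose index is not in $\Par_n$ has coefficient zero.

\begin{proposition}\label{prop:box}
The family $(F_\lambda)$ satisfies \eqref{eq:toda}.
\end{proposition}

\begin{proof}
We classify the morphisms $f:M_1\to M_\lambda$. Write $M_\lambda=\bigoplus_kM_{j_k}$ and $f=(f_k)$, with $f_k\in M_{j_k}/\pi M_{j_k}$. If $j_k<n$, write $f_k=a_k+b_k\pi^{n-j_k}s$ with $a_k,b_k\in\kappa$. The $f_k$ with $j_k=n$ generate an ideal $\cc$ of the two-dimensional $\kappa$-algebra $\overline E=\widetilde R/\pi\widetilde R$.

By Lemma~\ref{lem:hom}, the $\kappa$-space $\T(M_i,M_1)$ has the basis $\xi_i=\pi^{i-1}$, $\eta_i=\pi^{n-1}s$. For $j=j_k<n$, we compute in $\T(M_i,M_j)$:
\[
f_k\xi_i=a_k\pi^{i-1}+b_k\pi^{n-j+i-1}s,\qquad f_k\eta_i=a_k\pi^{n-1}s.
\]
Here $\pi^{i-1}$ is nonzero, and independent of the multiples of $s$. The element $\pi^{n-j+i-1}s$ is nonzero exactly when $i\leq j$, and $\pi^{n-1}s$ is nonzero exactly when $i\geq j$. Now let $j_k=n$. If $i<n$, then $f_k\eta_i=0$, and $f_k\xi_i=0$ only when $f_k=0$. If $i=n$, then $\T(M_n,M_1)\cong\overline E$, and the kernel of composition with $f_k$ is the annihilator of $f_k$.

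There are four cases.
\begin{itemize}
\item[($\mathrm A_j$)] Some $a_k\neq0$, and $j<n$ is the least $j_k$ for which this happens. Or $j=n$, all $a_k=0$, and $\cc=\overline E$.
\item[($\mathrm B_\cc$)] All $a_k=0$, and $\cc$ is one-dimensional. There are $1+\chi$ such ideals.
\item[($\mathrm C_j$)] All $a_k=0$, $\cc=0$, and $j<n$ is the greatest $j_k$ with $b_k\neq0$.
\item[(D)] $f=0$.
\end{itemize}
The table records $(\ker f)(M_i)\subseteq\T(M_i,M_1)$, the type $\nu=\lambda+e_1-\rk f$, and the number of $f$.
\[
\begin{array}{l|l|l|l}
\text{case}&(\ker f)(M_i)&\nu&\text{number of }f\\\hline
\mathrm A_j,\ j<n&\kappa\eta_i\ (i<j),\ \ 0\ (i\geq j)&\lambda-e_j&q^{\lambda_1+\lambda_j}(1-y_j)\\
\mathrm A_n&\kappa\eta_i\ (i<n),\ \ 0\ (i=n)&\lambda-e_n&q^{\lambda_1+\lambda_n}(1-y_n)(1-\chi y_n)\\
\mathrm B_\cc&\kappa\eta_i\ (i<n),\ \ \operatorname{Ann}\cc\ (i=n)&\lambda&q^{\lambda_1}(1-y_n)\\
\mathrm C_j&\kappa\eta_i\ (i\leq j),\ \ \text{all}\ (i>j)&\lambda+e_{j+1}&q^{\lambda_1-\lambda_{j+1}}(1-y_j)\\
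\mathrm D&\text{all}&\lambda+e_1&1
\end{array}
\]
For $\mathrm A_n$ we used that $(q^m-1)(q^m-\chi)$ vectors of $\overline E^m$ have entries generating the unit ideal. In each row, the displayed exponent of $q$ is $d(\lambda,e_1,\nu)$, except in the row $\mathrm B_\cc$, where $d=\lambda_1+\frac12$.

Every submodule of $\wh{M_1}$ is the kernel of some $f$, for some $\lambda$. The table thus lists these submodules: there is one of each weight $\pm e_j$, and there are $1+\chi$ of weight $0$. So $F_{e_1}=\sigma+(1+\chi)v$. Substituting this and the table into Proposition~\ref{prop:product}, with $\mu=e_1$, gives \eqref{eq:toda}.
\end{proof}

\section{Koornwinder polynomials}\label{sec:koornwinder}

In this section, $v$ is any real number with $0<v<1$, and $\tau=v^2$.

\subsection{Definition and known results}
Write $(z)_\infty=\prod_{k\geq0}(1-\tau^kz)$. For $0\leq t<1$, consider the weight
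\[
\Delta_t=\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1})_\infty}{(tx_i^{\pm1}x_j^{\pm1})_\infty}\ \prod_i\frac{(x_i^{\pm2})_\infty}{(-vx_i^{\pm1})_\infty(-\chi vx_i^{\pm1})_\infty}
\]
on the torus $|x_i|=1$, where each symbol denotes the product over all choices of signs. Call a Laurent polynomial \emph{symmetric} if it is invariant under permuting and inverting the $x_i$. Let $P_\lambda(x;t)$ be the symmetric polynomial of the form $x^\lambda+\sum_{\gamma<\lambda}u_\gamma x^\gamma$ that is $\Delta_t$-orthogonal to all symmetric polynomials supported on $\{\gamma<\lambda\}$. It is continuous in $t$. Set $P_\lambda=P_\lambda(x;0)$.

We use two published facts.

\smallskip
\noindent(K1) (T.~Koornwinder \cite{Koornwinder}.) Let $T_j$ be the substitution $x_j\mapsto\tau x_j$, and put
\[
\mathcal A_j(x)=\frac{(1+vx_j)(1+\chi vx_j)}{(1-x_j^2)(1-\tau x_j^2)}\prod_{k\neq j}\frac{(1-tx_jx_k)(1-tx_j/x_k)}{(1-x_jx_k)(1-x_j/x_k)}.
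\]
For $0<t<1$, the polynomial $P_\lambda(x;t)$ is an eigenfunction of
\[
\mathcal D=\sum_j\mathcal A_j(x)(T_j-1)+\mathcal A_j(x^{-1})(T_j^{-1}-1)
\]
with eigenvalue $\epsilon_\lambda=\sum_jt^{j-1}(\tau^{-\lambda_j}-1)$.

\smallskip
\noindent(K2) The family $(P_\lambda)$ satisfies \eqref{eq:toda}. This is the $t=0$ case of the Pieri formula of J.~F.~van Diejen \cite{vD} and S.~Sahi \cite{Sahi}. It is worked out by van Diejen-E.~Emsiz \cite{vDE}, as the difference Toda chain with an Al-Salam-Chihara boundary. For parameters $(a,b,0,0)$ and monic polynomials, the last two coefficients in \eqref{eq:toda} are $(1-y_n)(1-ab\tau^{-1}y_n)$ and $(a+b)y_n$.

\smallskip
Let $sp_\lambda$ be the character of $V(\lambda)$, and let $\Delta_W$ be the Weyl density of $\Sp(2n,\CC)$, so that the $sp_\lambda$ are $\Delta_W$-orthogonal and of equal norm. From the definition,
\begin{equation}\label{eq:weyl}
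\Delta_0/\Delta_W\text{ is continuous and positive, and tends uniformly to $1$ as }v\to0.
\end{equation}

\subsection{Regularity and uniqueness}
Let $\mathcal O$ be the ring of rational functions generated over $\ZZ$ by $v^{\pm1}$ and the $(1-v^{2k})^{-1}$, $k\geq1$.

\begin{lemma}\label{lem:Pregular}
The family $(P_\lambda)$ is regular. For fixed $\lambda$, each coefficient of $P_\lambda$ is an element of $\mathcal O$, as a function of $v$.
\end{lemma}

\begin{proof}
Expand $\mathcal A_j(x^{\pm1})$ as power series in $x^{-\alpha_1},\dots,x^{-\alpha_n}$ over $\mathcal O[t]$. The constant term of $\mathcal A_j(x)$ is $0$, and that of $\mathcal A_j(x^{-1})$ is $t^{j-1}$. Hence $\mathcal Dx^\gamma=\epsilon_\gamma x^\gamma+(\text{lower terms})$ for every $\gamma\in\ZZ^n$.

Put $z_j=\tau^{\lambda_j}$ and $\mathcal B=\mathcal O[z_1^{\pm1},\dots,z_n^{\pm1}]$. Let $u_\beta(\lambda;t)$ be the coefficient of $x^{\lambda-\beta}$ in $P_\lambda(x;t)$. By (K1), $(\epsilon_\lambda-\epsilon_{\lambda-\beta})u_\beta$ is a linear combination of the $u_{\beta'}$ with $0\leq\beta'<\beta$. The coefficients are fixed elements of $\mathcal B[t]$. For $\beta\neq0$, the element
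\[
\epsilon_\lambda-\epsilon_{\lambda-\beta}=\sum_jt^{j-1}z_j^{-1}\bigl(1-\tau^{\scal{\beta,e_j}}\bigr)
\]
is a unit of $\mathcal B((t))$, because its lowest nonzero coefficient is a unit of $\mathcal B$. By induction, $u_\beta(\lambda;t)$ is a rational function of $t$ for small $t>0$, and its Laurent expansion is given by one element of $\mathcal B((t))$, for all $\lambda$ and $v$. By continuity, $u_\beta(\lambda;0)$ is the coefficient of $t^0$. This proves the second claim. It also shows that, for fixed $v$, $u_\beta(\lambda;0)$ is a \emph{Laurent} polynomial in the $\tau^{m_i(\lambda)}$.

To exclude negative powers, it suffices to bound $u_\beta(\lambda;0)$ independently of $\lambda$. Write $P_\lambda=\sum_{\mu\leq\lambda}w_\mu\,sp_\mu$. By its definition, $P_\lambda$ has $\Delta_0$-norm at most that of $sp_\lambda$. By \eqref{eq:weyl}, $\sum_\mu|w_\mu|^2$ is therefore bounded independently of $\lambda$. Only the $\mu$ with $\lambda-\beta\leq\mu\leq\lambda$ contribute to $u_\beta(\lambda;0)$. Their weight multiplicities at $\lambda-\beta$ are bounded in terms of $\beta$, by Kostant's partition function.
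\end{proof}

\begin{lemma}\label{lem:unique}
There is at most one regular family $(H_\lambda)$ that satisfies \eqref{eq:toda} and $H_\emptyset=1$.
\end{lemma}

\begin{proof}
Put $\Psi(y)=\sum_\beta\psi_\beta(y)x^{-\beta}$. Replacing $\lambda$ by $\lambda\pm e_j$ multiplies $y_i$ by $\tau^{\pm\scal{e_j,\alpha_i}}$. So \eqref{eq:toda}, divided by $x^\lambda$, is a difference equation for $\Psi$. In each $x$-degree it is a polynomial equation in $y$ that holds on a Zariski dense set. Hence it holds identically.

For $\delta=\sum_id_i\alpha_i\in Q_+$, write $y^\delta=\prod_iy_i^{d_i}$. Expand $\Psi=\sum_\delta\Phi_\delta y^\delta$, with $\Phi_\delta$ in the integral domain $\RR[[x^{-\alpha_1},\dots,x^{-\alpha_n}]]$. The coefficient of $y^\delta$ in the difference equation expresses
\[
\Bigl(\sum_jx_j\bigl(1-\tau^{\scal{\delta,e_j}}\bigr)+x_j^{-1}\bigl(1-\tau^{-\scal{\delta,e_j}}\bigr)\Bigr)\Phi_\delta
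\]
as a combination of the $\Phi_{\delta'}$ with $\delta'<\delta$, with fixed Laurent polynomial coefficients. The factor in parentheses is nonzero if $\delta\neq0$.

Let $\Psi'$ come from a second family. By induction, $\Phi_0'\Phi_\delta=\Phi_0\Phi'_\delta$ for all $\delta$. That is, $\Phi'_0\Psi=\Phi_0\Psi'$. We may set $y=(1,\dots,1)$, since each $x$-coefficient is a polynomial in $y$. There $\Psi=\Psi'=1$, so $\Phi_0=\Phi_0'$. This series has constant term $1$, so $\Psi=\Psi'$.
\end{proof}

\section{Proof of Theorems~\ref{th:hall} and~\ref{th:koornwinder}}\label{sec:proofhall}

The families $(F_\lambda)$ and $(P_\lambda)$ are regular, by Lemmas~\ref{lem:Fregular} and~\ref{lem:Pregular}. Both satisfy \eqref{eq:toda}, by Proposition~\ref{prop:box} and (K2). By Lemma~\ref{lem:unique},
\begin{equation}\label{eq:FP}
F_\lambda=P_\lambda\qquad\text{at }v=q^{-1/2}.
\end{equation}
For $0<v<1$, write $P_\lambda P_\mu=\sum_\nu k_{\lambda,\mu}^\nu(v)P_\nu$. The $P_\nu$ are monic and triangular, so $k_{\lambda,\mu}^\nu\in\mathcal O$ by Lemma~\ref{lem:Pregular}. With $d=d(\lambda,\mu,\nu)$, Proposition~\ref{prop:product} and \eqref{eq:FP} give
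\begin{equation}\label{eq:Gk}
G_{\lambda,\mu}^\nu=q^{d}\,k_{\lambda,\mu}^\nu(q^{-1/2}).
\end{equation}

The right side has the form $(A_0(q)+\sqrt q\,A_1(q))/B(q)$, where $A_0,A_1,B\in\ZZ[T]$ do not depend on $q$ and $B$ is monic. For each $\chi$, every prime power $q$ occurs for some $R$. So this expression is an integer at all prime powers. Rationality at the primes forces $A_1=0$. Divide $A_0$ by $B$ in $\ZZ[T]$, with remainder $A_2$. Then $A_2(q)/B(q)$ is an integer that tends to $0$, so $A_2=0$. Hence $G_{\lambda,\mu}^\nu=g_{\lambda,\mu}^\nu(q)$ with $g_{\lambda,\mu}^\nu=A_0/B\in\ZZ[T]$. Equation \eqref{eq:Gk} is now Theorem~\ref{th:koornwinder}.

Finally, \eqref{eq:weyl} shows that $P_\lambda\to sp_\lambda$ as $v\to0$. Hence
\[
\lim_{q\to\infty}q^{-d}g_{\lambda,\mu}^\nu(q)=\lim_{v\to0}k_{\lambda,\mu}^\nu(v)=\mult^n_{\lambda,\mu,\nu}.
\]
This completes the proof of Theorem~\ref{th:hall}.\qed

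\begin{example}\label{ex:table}
Let $n=2$ and $\lambda=\mu=(1,1)$, so that $M_\lambda=\widetilde R$. A morphism is an element $f\in\widetilde R/\pi^2$, and
\[
\rk f=\len\bigl(f\cdot\widetilde R/\pi\bigr)\,\alpha_1+\len\bigl(f\cdot\widetilde R/\pi^2\bigr)\,\alpha_2.
\]
Sorting the $q^4$ elements by \eqref{eq:G} gives these values of $g_{\lambda,\mu}^\nu(q)$.
\[
\begin{array}{c|c|c|c|c|c}
\nu&d&\mult^2_{\lambda,\mu,\nu}&\chi=-1&\chi=0&\chi=1\\\hline
(2,2)&0&1&1&1&1\\
(2,1)&3/2&0&0&q-1&2(q-1)\\
(2,0)&2&1&q^2-1&q(q-1)&(q-1)^2\\
(1,1)&3&0&0&0&2q(q-1)\\
(1,0)&7/2&0&0&q^2(q-1)&2q(q-1)^2\\
(0,0)&4&1&q^2(q^2-1)&q^3(q-1)&q^2(q-1)^2
\end{array}
\]
The row $\nu=(1,1)$ is the standard failure of saturation for $\Sp(4,\CC)$. The triple lies in $\nlss(2)$ and has even size, yet its multiplicity is zero. Accordingly, an inert order has no such extension.\qed
\end{example}

\section{Inert orders and the proof of Theorem~\ref{th:klein}}\label{sec:inert}

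By Theorem~\ref{th:hall}, we may choose the order. Take $\oo=\kappa[[\pi]]$ and $\widetilde R=\kappa'[[\pi]]$, where $[\kappa':\kappa]=2$. Then $\Lambda$ is a $\kappa$-algebra, and $\len=\dim_\kappa$. Let $\kappa_m$ be the extension of $\kappa$ of degree $m$. For odd $m$, Lemma~\ref{lem:hom} shows that $\Lambda\otimes\kappa_m$ is the algebra attached to the inert order over $\kappa_m[[\pi]]$.

\subsection{An Euler form}
For a module $A$, define $A^\dagger$ by $A^\dagger(X)=A(X[1])$. This is an exact autoequivalence that preserves dimension vectors. The next lemma is a version of W.~Crawley-Boevey's formula for preprojective algebras \cite{CB}.

\begin{lemma}\label{lem:euler}
For modules $A$ and $B$,
\[
\dim\Hom(A,B)-\dim\Ext^1(A,B)+\dim\Hom(B,A^\dagger)=\scal{\dv A,\dv B}.
\]
The same holds if $B$ is a finite-dimensional module over $\Lambda\otimes k$, for a field $k\supseteq\kappa$, and $A,A^\dagger$ are replaced by their scalar extensions.
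\end{lemma}

\begin{proof}
Choose a triangle $X_2\to X_1\to X_0\to X_2[1]$ such that $A$ is the cokernel of $\wh{X_1}\to\wh{X_0}$. Then $\wh{X_2}\to\wh{X_1}\to\wh{X_0}$ begins a projective resolution of $A$. Moreover, the kernel of $\wh{X_2}\to\wh{X_1}$ is the cokernel of $\wh{X_1[-1]}\to\wh{X_0[-1]}$, which is $A^\dagger$. So the complex
\[
B(X_0)\to B(X_1)\to B(X_2)
\]
has kernel $\Hom(A,B)$ and middle homology $\Ext^1(A,B)$. By \eqref{eq:injective}, its cokernel is dual to $\Hom(B,A^\dagger)$. Its Euler characteristic is $\scal{[X_0]-[X_1]+[X_2],\dv B}$. Since $A$ is the image of $X_0\to X_2[1]$, Lemma~\ref{lem:cone} gives $[X_0]-[X_1]+[X_2]=\dv A$. The resolution and \eqref{eq:injective} persist under scalar extension, which gives the last claim.
\end{proof}

\subsection{Semistable modules}
Fix a linear form $\theta:\ZZ^n\to\RR$ that is injective. The \emph{slope} of a nonzero module $A$ is $\theta(\dv A)/\dim A$. Modules of equal slope have proportional dimension vectors.

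We use the usual facts on slope stability. Every module has a Harder-Narasimhan filtration. There are no nonzero maps from a semistable module to one of smaller slope. The semistable modules of a given slope form an abelian category, whose simple objects are the stable modules. The functor $\dagger$ preserves slope, stability and semistability.

\begin{lemma}\label{lem:semistable}
If $A$ is semistable, then $\dim\End A=\frac12\|\dv A\|^2$.
\end{lemma}

\begin{proof}
First let $A$ be stable, with $\beta=\dv A$. Then $\End A$ is a finite field, of some degree $r$ over $\kappa$. Each $A(M_i)$ is a vector space over it, so $\beta\in r\ZZ^n$. Also, $\Hom(A,A^\dagger)$ has dimension $0$ or $r$. By Lemma~\ref{lem:euler},
\[
r^2\leq\|\beta\|^2\leq\|\beta\|^2+\dim\Ext^1(A,A)\leq2r.
\]
Here we use that $R$ is inert: $A(M_n)$ is a vector space over $\kappa'$. So $\scal{\omega_n,\beta}$ is even, and hence $\|\beta\|^2$ is even. The only possibilities are $(r,\|\beta\|^2)=(1,2)$ and $(2,4)$. In both, $\|\beta\|^2=2r$ and $\Ext^1(A,A)=0$.

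If $B$ were a stable module of the same slope, with $B\not\cong A$, then $\Hom(A,B)=0$. Equality in the display forces $A^\dagger\cong A$, so $\Hom(B,A^\dagger)=0$ as well. Lemma~\ref{lem:euler} would give $\scal{\dv A,\dv B}\leq0$, which is impossible for positively proportional vectors.

Thus every semistable module of this slope is $A^{\oplus k}$. Its endomorphism ring has dimension $k^2r=\frac12\|k\beta\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:klein}}
($\Leftarrow$) This is immediate from Theorem~\ref{th:hall}.

($\Rightarrow$) Choose $q$ with $g_{\lambda,\mu}^\nu(q)\neq0$, and put $\beta=\lambda+\mu-\nu$. By \eqref{eq:G}, there is a module $A$ with $\dv A=\beta$ that is a quotient of $\wh{M_\mu}$ and a submodule of $\wh{M_\lambda}$. We deform $A$ to produce many more.

Let $A_1,\dots,A_k$ be the Harder-Narasimhan subquotients of $A$, in order of decreasing slope, and put $\beta_j=\dv A_j$. Then
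\begin{equation}\label{eq:vanish}
\Hom(A_i,A_j)=\Hom(A_i,A_j^\dagger)=0\qquad(i<j).
\end{equation}
Let $U_j$ be the $\kappa$-variety of block upper triangular module structures on $A_1\oplus\cdots\oplus A_j$ with the given diagonal blocks. The fiber of $U_j\to U_{j-1}$ over a point $B$, with values in any field, is the space of derivations from $\Lambda$ to the linear maps $A_j\to B$. By \eqref{eq:vanish}, $\Hom(B,A_j^\dagger)=0$. By Lemma~\ref{lem:euler}, the fiber has dimension
\[
\dim A_j\dim B-\dim\Hom(A_j,B)+\dim\Ext^1(A_j,B)=\sum_{i<j}\bigl(\dim A_i\dim A_j-\scal{\beta_i,\beta_j}\bigr).
\]
This does not depend on $B$. So $U=U_k$ is an iterated vector bundle over a point, of dimension $u-\sum_{i<j}\scal{\beta_i,\beta_j}$, where $u=\sum_{i<j}\dim A_i\dim A_j$.

As $B$ varies in $U$, the spaces $\Hom(\wh{M_\mu},B)\oplus\Hom(B,\wh{M_\lambda})$ form a vector bundle of rank $\scal{\lambda+\mu,\beta}$, by \eqref{eq:lengths}. Let $\mathcal V$ be the open subset of its total space where the first map is surjective and the second is injective. It is nonempty, because of $A$. So $\mathcal V$ is geometrically irreducible, and
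\[
\#\mathcal V(\kappa_m)=(1+o(1))\,q^{m\dim\mathcal V}\qquad(m\to\infty).
\]

Let $m$ be odd. Composing the two maps sends $\mathcal V(\kappa_m)$ into the set \eqref{eq:G} for the inert order over $\kappa_m[[\pi]]$. Two points with the same composite differ by an isomorphism of their modules. By \eqref{eq:vanish}, this isomorphism is block upper triangular, with diagonal blocks in $\End(A_j)\otimes\kappa_m$. By Lemma~\ref{lem:semistable}, each fiber therefore has at most $q^{mw}$ points, where $w=u+\frac12\sum_j\|\beta_j\|^2$. Now
\[
\dim\mathcal V-w=\scal{\lambda+\mu,\beta}-\tfrac12\|\beta\|^2=d(\lambda,\mu,\nu).
\]
Hence $g_{\lambda,\mu}^\nu(q^m)\geq(1+o(1))\,q^{m\,d(\lambda,\mu,\nu)}$ for odd $m$. By Theorem~\ref{th:hall}, $\mult^n_{\lambda,\mu,\nu}\geq1$.

For the remaining assertions, observe that an exact sequence of the stated types exists exactly when $g_{\lambda,\mu}^\nu(q)\neq0$, and that a nonzero polynomial has finitely many roots.\qed

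\begin{question}
Let $\chi=-1$ and $\mult^n_{\lambda,\mu,\nu}\neq0$. Is $g_{\lambda,\mu}^\nu(q)>0$ for every prime power $q$?
\end{question}

\section{Extended Horn inequalities and the proof of Theorem~\ref{th:horn}}\label{sec:horn}

\subsection{Known results on the cones}
Let $\spss(m)$ be the rational cone generated by the triples in $(\Par_m)^3$ with $\mult^m_{\lambda,\mu,\nu}\neq0$. We need the following.

\smallskip
\noindent(H1) \cite[Theorem~1.1]{GORY}: for $m\geq n$, a triple in $(\Par_n)^3$ lies in $\nlss(n)$ if and only if it lies in $\spss(m)$.

\smallskip
\noindent(H2) P.~Belkale-S.~Kumar \cite{BK}: a triple in $(\Par_m)^3$ lies in $\spss(m)$ if there are Hermitian $2m\times2m$ matrices with sum zero and with eigenvalues $\{\pm\lambda_i\}$, $\{\pm\mu_i\}$, $\{\pm\nu_i\}$. If it lies in $\spss(m)$, then $\mult^m_{2\lambda,2\mu,2\nu}\neq0$.

\smallskip
\noindent(H3) Min \cite{Min}: if a triple in $(\Par_n)^3$ lies in $\nlss(n)$ and $|\lambda|+|\mu|+|\nu|$ is even, then $N_{\lambda,\mu,\nu}\neq0$.

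\subsection{Proof of Theorem~\ref{th:horn}}
(1) For a suitable $R$, there is an exact sequence $0\to X\to Y\to Z\to0$ of lattices of types $\lambda,\nu,\mu$. The element $\zeta=\pi^ns\in R$ acts injectively on lattices. So
\[
0\to X/\zeta X\to Y/\zeta Y\to Z/\zeta Z\to0
\]
is an exact sequence of finite $\oo$-modules.

Write $s^2=c_0+c_1s$, and let $e$ be the valuation of $c_0\neq0$. In the basis $1,\pi^{n-i}s$ of $M_i$, the matrix of $\zeta$ is
\[
\begin{pmatrix}0&\pi^{2n-i}c_0\\ \pi^i&\pi^nc_1\end{pmatrix}.
\]
Its invariant factors are $\pi^i$ and $\pi^{2n+e-i}$. So if $X$ has rank $r$, the partition that is conjugate to the type of the $\oo$-module $X/\zeta X$ is
\[
(r+\lambda_1,\dots,r+\lambda_n,\underbrace{r,\dots,r}_{e},r-\lambda_n,\dots,r-\lambda_1).
\]
The same holds for $Y$ and $Z$.

By the classical theorem of Green and Klein, and the invariance of Littlewood-Richardson coefficients under conjugation, these three partitions have nonzero Littlewood-Richardson coefficient. They are thus the spectra of Hermitian matrices $A$, $A+B$, $B$ of size $2n+e$ \cite{Klyachko,Fulton}. Subtract the ranks, which are additive, and border the matrices by zeros to reach an even size $2m$. The three spectra are now symmetric about $0$. So (H2) applies to $A$, $B$, $-A-B$, and gives $(\lambda,\mu,\nu)\in\spss(m)$. Conclude by (H1).

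(2) One direction is (1). For the other, (H1) and (H2) give $\mult^n_{2\lambda,2\mu,2\nu}\neq0$, and Theorem~\ref{th:hall} applies.

(3) If $N_{\lambda,\mu,\nu}\neq0$, then $g_{\lambda,\mu}^\nu\neq0$ by \eqref{eq:stable} and Theorem~\ref{th:hall}. Conversely, suppose $g_{\lambda,\mu}^\nu\neq0$. By (1) and (H3), it suffices to show that $|\lambda|+|\mu|-|\nu|$ is even. By \eqref{eq:G}, this number is the length of the image of
\[
f:\T(M_n,M_\mu)\to\T(M_n,M_\lambda)
\]
for some $f\in\T(M_\mu,M_\lambda)$. By Lemma~\ref{lem:hom},
\[
\T(M_n,M_i)=\pi^{n-i}\widetilde R/\pi^n\widetilde R=(\pi^{n-i}\oo/\pi^n\oo)\otimes_\oo\widetilde R.
\]
An entry of $f$, from a summand $M_i$ to a summand $M_j$, has the form $a+bs$ with $a\in\oo$ and $b\in\pi^{n-j}\oo$. Since $i+j\leq\ell(\mu)+\ell(\lambda)\leq n$, the term $bs$ sends $\pi^{n-i}\widetilde R$ into $\pi^n\widetilde R$, and so acts as zero. The displayed map is therefore obtained from an $\oo$-linear map by tensoring with $\widetilde R\cong\oo^2$. Its image has even length.\qed

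\begin{thebibliography}{99}

\bibitem{Auslander} M.~Auslander, \emph{Functors and morphisms determined by objects}, in: Representation theory of algebras (Philadelphia, 1976), Dekker, 1978, 1--244.

\bibitem{Bass} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014), 113--205.

\bibitem{BK} P.~Belkale and S.~Kumar, \emph{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J. Algebraic Geom. \textbf{19} (2010), 199--242.

\bibitem{BF} A.~Braverman and M.~Finkelberg, \emph{Weyl modules and $q$-Whittaker functions}, Math. Ann. \textbf{359} (2014), 45--59.

\bibitem{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

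\bibitem{CK} P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras}, Invent. Math. \textbf{172} (2008), 169--211.

\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{vD} J.~F.~van Diejen, \emph{Self-dual Koornwinder-Macdonald polynomials}, Invent. Math. \textbf{126} (1996), 319--339.

\bibitem{vDE} J.~F.~van Diejen and E.~Emsiz, \emph{Integrable boundary interactions for Ruijsenaars' difference Toda chain}, Comm. Math. Phys. \textbf{337} (2015), 171--189.

\bibitem{Fulton} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{GORY} S.~Gao, G.~Orelowitz, N.~Ressayre, and A.~Yong, \emph{Newell-Littlewood numbers III: eigencones and GIT-semigroups}, arXiv:2107.03152.

\bibitem{GOY} S.~Gao, G.~Orelowitz, and A.~Yong, \emph{Newell-Littlewood numbers}, Trans. Amer. Math. Soc. \textbf{374} (2021), 6331--6366.

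\bibitem{HL} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem{HJ} Y.~Huang and R.~Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, preprint, 2023.

\bibitem{KLM} M.~Kapovich, B.~Leeb, and J.~J.~Millson, \emph{The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~896.

\bibitem{Klein} T.~Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. \textbf{43} (1968), 280--284.

\bibitem{Klyachko} A.~A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998), 419--445.

\bibitem{Koike} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra \textbf{107} (1987), 466--511.

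\bibitem{Koornwinder} T.~H.~Koornwinder, \emph{Askey-Wilson polynomials for root systems of type $BC$}, Contemp. Math. \textbf{138} (1992), 189--204.

\bibitem{LRW} M.~Lu, S.~Ruan, and W.~Wang, \emph{$\imath$Hall algebra of Jordan quiver and $\imath$Hall-Littlewood functions}, preprint, 2021.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Min} J.~Min, \emph{Proof of the Newell-Littlewood saturation conjecture}, arXiv:2409.00233.

\bibitem{Nakajima} H.~Nakajima, \emph{Quiver varieties and tensor products}, Invent. Math. \textbf{146} (2001), 399--449.

\bibitem{NT} V.~Nandakumar and P.~Tingley, \emph{Quiver varieties and crystals in symmetrizable type via modulated graphs}, Math. Res. Lett. \textbf{25} (2018), 159--180.

\bibitem{Sahi} S.~Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. \textbf{150} (1999), 267--282.

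\end{thebibliography}

\end{document}
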